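\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\T{{\mathcal T}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Generalized Cantor sets and quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each generalized Cantor set whose removed proportions are bounded
below, we determine all generalized Cantor sets that are
quasiconformally equivalent to it.
\end{abstract}

\maketitle

\section{Introduction}

Cantor sets in the Riemann sphere $\hat{\C}$ occur as limit sets of
Schottky groups and as Julia sets. Their complements are basic
examples of Riemann surfaces of infinite type. These surfaces are all
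homeomorphic, but they lie in many different Teichm\"uller spaces.
Two compact sets are {\it quasiconformally equivalent} if a
quasiconformal map of $\hat{\C}$ carries one onto the other. MacManus,
N\"akki and Palka \cite{MNP} proved that a Cantor set is equivalent to
the middle-third set exactly when it is uniformly perfect and its
complement is a uniform domain. Our results concern sets that need not
be uniformly perfect.

\vskip .2 cm

Let $\omega=(q_n)_{n\geq 1}$ be a sequence in $(0,1)$. Start with
$[0,1]$, the interval of level $0$. From the middle of each interval
of level $n-1$ remove an open interval of relative length $q_n$,
called a {\it gap of generation} $n$. This leaves $2^n$ intervals of
level $n$. The points that are never removed form the {\it generalized
Cantor set} $E=E(\omega)$. We write $L_n$ for the length of an
interval of level $n$ and $g_n=q_nL_{n-1}$ for the length of a gap of
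generation $n$, and we put
$$
t_n=\log\frac{L_{n-1}}{L_n}=\log\frac{2}{1-q_n}>\log 2 .
$$
The same objects for a second sequence $\omega'$ carry a prime. We say
that $\omega$ is {\it bounded below} if $\inf_n q_n>0$.

\vskip .2 cm

The {\it moduli space} $\M(\omega)$ is the set of all $\omega'$ such
that $E(\omega')$ is quasiconformally equivalent to $E(\omega)$. The
problem of describing these sets has been studied by Shiga \cite{Sh1},
\cite{Sh2}, \cite{Sh3}, \cite{Sh4}. He proved that two sequences which
are bounded below give equivalent sets if $\sup_n|t_n-t_n'|<\infty$
(see \cite{Sh1} and \cite[Theorem 2.1]{Sh4}). He also determined the
moduli space of the middle-third set \cite{Sh2}, \cite{Sh3}. As far as
we know, no other moduli space has been determined. Our first result
is a complete invariant for sequences that are bounded below.

\vskip .2 cm

\noindent {\bf Theorem A.} {\it Let $\omega$ and $\omega'$ be bounded
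below. Then $E(\omega)$ and $E(\omega')$ are quasiconformally
equivalent if and only if there is $C\geq 1$ such that
$$
\frac{1}{C}\leq\frac{t_n}{t_n'}\leq C\qquad\text{for all } n .
$$}

\vskip .2 cm

For example, the sequences $q_n=1-(n+1)^{-a}$ with $a>0$ all give
equivalent sets, while the sequences $q_n=1-\exp(-n^a)$ give pairwise
inequivalent sets. No shift of the index appears in the criterion,
although a quasiconformal map need not respect levels and may move
different parts of $E$ by different amounts.

\vskip .2 cm

The moduli space of a sequence that is bounded below may contain
sequences that are not. The next theorem describes all of it.

\vskip .2 cm

\noindent {\bf Theorem B.} {\it Let $\omega$ be bounded below and let
$\omega'$ be arbitrary. Then $\omega'\in\M(\omega)$ if and only if
there is an integer $C\geq 2$ such that
\begin{enumerate}
\item[(B1)] $1/C\leq t_n/t_n'\leq C$ for all $n$;
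\item[(B2)] among any $C$ consecutive indices there is one with
$q_n'\geq 1/C$;
\item[(B3)] $g_n'\geq L_{j-1}'/C$ whenever $n<j$ and $t_j'\geq C$.
\end{enumerate}
The same conditions are necessary and sufficient for the Riemann
surfaces $\hat{\C}\setminus E(\omega)$ and
$\hat{\C}\setminus E(\omega')$ to be quasiconformally equivalent.}

\vskip .2 cm

Each condition persists when $C$ is increased. If $(t_n')$ is bounded,
then (B3) is empty for large $C$, and we recover the case of the
middle-third set. In general (B3) does not follow from the other two
conditions. To see this, let $q_j\to 1$ along a sparse set of indices
$j$, let $q_n=1/2$ for all other $n$, and obtain $\omega'$ by
replacing the terms $q_{j-1}$ with numbers tending to $0$.

\vskip .2 cm

Theorem B determines every moduli space that contains a sequence
bounded below, including those of all sequences with $q_n\to 1$. We do
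not classify the remaining generalized Cantor sets, such as those with
$q_n\to 0$.

\vskip .2 cm

The proof also restricts the maps themselves. Let $\mu$ be the
probability measure on $E$ that gives mass $2^{-n}$ to each interval
of level $n$.

\vskip .2 cm

\noindent {\bf Theorem C.} {\it Let $\omega$ and $\omega'$ be bounded
below, and suppose that
$$
\sup_m\ \min_{0<|n-m|\leq B}\ \frac{t_m}{t_n}=\infty
\qquad\text{for every } B\geq 1 .
$$
Then every quasiconformal map of $\hat{\C}$ that carries $E$ onto $E'$
carries $\mu$ to $\mu'$.}

\vskip .2 cm

To construct maps we cut the complement of $E$ along round circles, as
Shiga does in \cite{Sh1}. The main work is the necessity in Theorem A.
We measure how far a map shifts levels by its distortion of $\mu$.
This distortion is a martingale, which forces the shifts occurring at
a given level to fill an interval around $0$ up to bounded gaps. The
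steering argument that shows this is a familiar one for Bloch
martingales (compare \cite{Ma}). Differences of nearby shifts then act
as approximate periods of $(t_n)$. Finally, a congruence modulo
$2^p-1$ shows that these periods can cancel the shift. This congruence
is the counting invariant known from the Higman--Thompson groups
\cite{Hi}.

\section{Isolated sets and quasisymmetric maps}

Let $E=E(\omega)$ with $\omega$ arbitrary. A {\it cylinder} of level
$n$ is the intersection of $E$ with an interval of level $n$. It has
diameter $L_n$. It splits into two cylinders of level $n+1$, its {\it
children}, which are {\it siblings} of each other. A {\it pair} of
level $j$ is the union of two adjacent cylinders of level $j$ that are
not siblings.

\vskip .2 cm

Let $A$ be a nonempty proper subset of $E$ that is open and closed in
$E$. The {\it level} of $A$ is the least level of a cylinder contained
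in $A$. For cylinders and pairs this agrees with the terms above. Put
$$
\Delta(A)=\log\frac{\dist(A,E\setminus A)}{\diam A},
$$
and call $A$ {\it isolated} if $\Delta(A)>0$. A pair $A$ of level $j$
lies between two gaps of generation $j$, and its middle gap has some
generation $n<j$. Hence its two halves have the same value of
$\Delta$, and
\begin{equation}
\label{pair}
\Delta(A)=\log\frac{g_j}{g_n+2L_j}.
\end{equation}

\begin{lemma}
\label{isolated}
\begin{enumerate}
\item[(a)] An isolated set $A$ of level $j$ is a cylinder or a pair,
and $\Delta(A)\leq t_j$.
\item[(b)] If two isolated sets of different levels meet, then the one
of larger level is a proper subset of the other.
\item[(c)] If $t_j\geq 9$, then every cylinder of level $j$ lies in an
isolated set $A$ of level $j$ with $\Delta(A)\geq t_j/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $A$ contains a cylinder of level $j$ but not its parent.
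So $\diam A\geq L_j$ and $\dist(A,E\setminus A)\leq L_{j-1}$, which
gives $\Delta(A)\leq t_j$. Since $A$ is isolated, it contains every
point of $E$ within distance $\diam A$ of $A$. Therefore $A$ is a
union of consecutive cylinders of level $j$. No two of them are
siblings, so there are at most two.

(b) Of two isolated sets that meet, one of larger diameter contains
the other. A subset cannot have smaller level than a set containing
it.

(c) Let $\rho=\sqrt{L_{j-1}L_j}$. Then
$2L_j\leq\rho\leq L_{j-1}/2\leq g_j$. A cylinder $Q$ of level $j$ has
a gap of generation $j$ on one side. Let $g$ be the length of the gap
on the other side, with $g=\infty$ if there is none. If $g\geq\rho$,
then $\Delta(Q)\geq t_j/2$. If $g<\rho$, then by (\ref{pair}) the pair
containing $Q$ has $\Delta\geq t_j/2-\log 4\geq t_j/3$.
\end{proof}

Suppose now that $q_n\geq\delta>0$ for all $n$. Then every gap of
generation at most $n$ has length at least $\delta L_{n-1}$. It
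follows that
\begin{equation}
\label{below}
\Delta(Q)\geq t_n-\log\frac1\delta
\qquad\text{and}\qquad
\Delta(A)\leq\log\frac1\delta
\end{equation}
for every cylinder $Q$ of level $n\geq 1$ and every pair $A$.

\vskip .2 cm

Let $F$ be a quasiconformal map of $\hat{\C}$ with $F(E)=E'$. After
composing with a diffeomorphism supported off $E'$, we always assume
that $F(\infty)=\infty$. Then $F$ and $F^{-1}$ are {\it power
quasisymmetric} on $\C$ (see \cite[Chapter 3]{AIM}). This means that
both satisfy
$$
\frac{|F(x)-F(y)|}{|F(x)-F(z)|}\leq
\eta\Big(\frac{|x-y|}{|x-z|}\Big),\qquad
\eta(r)=H\max\{r^{\alpha},r^{1/\alpha}\},
$$
for some $H\geq 1$ and $0<\alpha\leq 1$.

\begin{lemma}
\label{distortion}
Let $\omega$ be bounded below, let $\omega'$ be arbitrary, and let $F$
be as above. For all sufficiently large $K$ the following hold.
\begin{enumerate}
\item[(a)] If $Q\subset E$ is a cylinder of level $n\geq 1$ and
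$t_n\geq K$, then $\Delta(F(Q))\geq t_n/K$.
\item[(b)] If $A\subset E'$ and $\Delta(A)\geq K$, then $F^{-1}(A)$ is
a cylinder, and its level $n$ satisfies $t_n\geq\Delta(A)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset E$ be isolated. Choose $x\in Y$ and $z\in E\setminus Y$
with $|F(x)-F(z)|$ minimal. Every $y\in Y$ satisfies
$$
|F(x)-F(y)|\leq He^{-\alpha\Delta(Y)}|F(x)-F(z)|.
$$
Thus $\Delta(F(Y))\geq\alpha\Delta(Y)-\log 2H$, and the same holds for
$F^{-1}$. Both statements now follow from (\ref{below}) and Lemma
\ref{isolated}(a).
\end{proof}

We also use the classical removability theorem (see \cite[Section
V.3]{LV}, \cite{Va}): if a compact set $E\subset\C$ has zero length,
then every quasiconformal embedding of $\hat{\C}\setminus E$ into
$\hat{\C}$ extends to a quasiconformal map of $\hat{\C}$. If $\omega$
is bounded below, then $E(\omega)$ has length $\prod_n(1-q_n)=0$. So
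in this case $E$ and $E'$ are quasiconformally equivalent exactly when
their complements are.

\section{Weighted trees and Riemann surfaces}

A {\it weighted tree} is a rooted tree $\T$ of bounded valence in
which every vertex has at least two children and every edge $e$ has a
weight $\tau(e)\geq 1$. For each $b\geq 2$ fix an oriented Riemannian
sphere $\Sigma_b$ with $b$ holes, whose boundary circles have length
$1$ and have flat product collars. Take a copy of $\Sigma_b$ for each
vertex of valence $b$, and a flat annulus $(\R/\Z)\times[0,\tau(e)]$
for each edge $e$. Gluing them according to $\T$, by isometries
compatible with the orientations, gives a Riemann surface $X(\T)$.

\vskip .2 cm

The quasiconformal class of $X(\T)$ does not depend on the gluings.
Indeed, a fixed finite set of diffeomorphisms of $\Sigma_b$, isometric
on the boundary, realizes all permutations of the boundary circles. A
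change of a gluing by a rotation is absorbed by a bounded shear of the
adjacent annulus.

\begin{lemma}
\label{moves}
The following operations do not change the quasiconformal class of
$X(\T)$:
\begin{enumerate}
\item[(a)] replacing the weights by uniformly comparable weights;
\item[(b)] contracting to a vertex each member of a family of disjoint
subtrees of uniformly bounded total weight.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), stretch each annulus linearly. In (b) the subtrees have
boundedly many edges, and by (a) we may give these edges weight $1$.
With a suitable choice of gluings, the corresponding parts of $X(\T)$
fall into finitely many isometry classes of spheres with holes. Each
class has an orientation preserving diffeomorphism onto some
$\Sigma_b$ that is isometric on the boundary.
\end{proof}

\begin{lemma}
\label{circles}
Let $0<\epsilon<1$. Let $\T$ be a rooted tree of bounded valence whose
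vertices are nondegenerate compact intervals in $\R$. Suppose that
every vertex $J$ has at least two children, and that they lie in $J$
at mutual distances at least $\epsilon|J|$. Give the edge from $J$ to
a child $I$ the weight $1+\log(|J|/|I|)$. Let $E$ be the set of points
that lie in a vertex of every depth. Then $\hat{\C}\setminus E$ is
quasiconformally equivalent to $X(\T)$.
\end{lemma}

\begin{proof}
Put $\kappa=\epsilon/4$ and $\lambda=\kappa(1-\epsilon/2)$. For a
child $I$ of $J$, let $B^-(I)$ and $B^+(I)$ be the disks centered at
the midpoint of $I$ with radii
$$
\tfrac12|I|+\kappa|I|\qquad\text{and}\qquad\tfrac12|I|+\lambda|J| .
$$
We have $|I|\leq(1-\epsilon)|J|$. So the ratio of the second radius to
the first is at least a constant larger than $1$, and it is comparable
to $|J|/|I|$. The modulus of the annulus $B^+(I)\setminus B^-(I)$ is
therefore comparable to the weight of the edge.

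To a vertex $J$ other than the root assign the piece
$B^-(J)\setminus\bigcup_I B^+(I)$, where $I$ runs over the children of
$J$. The removed disks have radii at least $\lambda|J|$, mutual
distances at least $\epsilon|J|/2$, and distances at least
$(\kappa-\lambda)|J|$ from the outer circle. After translation and
scaling by $1/|J|$, these pieces lie in a compact family of circle
domains. Hence they admit uniformly quasiconformal maps onto the
surfaces $\Sigma_b$ with constant speed on each boundary circle. For
the root use the piece $\hat{\C}\setminus\bigcup_IB^+(I)$.

The pieces and the annuli fill $\hat{\C}\setminus E$. Extend the maps
over each annulus by a map that is affine in logarithmic coordinates.
Its stretch and shear can be taken uniformly bounded, so the resulting
homeomorphism is quasiconformal.
\end{proof}

Let $\B(\omega)$ be the rooted binary tree in which the edges of level
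$n$, those joining depth $n-1$ to depth $n$, have weight $1+t_n$.

\begin{proposition}
\label{model}
If $\omega'$ satisfies {\rm (B2)} and {\rm (B3)}, then
$\hat{\C}\setminus E(\omega')$ is quasiconformally equivalent to
$X(\B(\omega'))$.
\end{proposition}

\begin{proof}
We drop the primes. Call $j$ {\it good} if $q_j\geq 1/C$, and {\it
long} if $t_j\geq C$. Since $C\geq 2$, an index that is not good has
$t_j<\log 4$ and is not long. Let $j_1<j_2<\cdots$ be the good indices
and let $j_0=0$. By (B2) we have $j_{i+1}-j_i\leq C$.

\vskip .2 cm

The only {\it block} of stage $0$ is $[0,1]$. For $i\geq 1$, the
blocks of stage $i$ are obtained from the intervals of level $j_i$ by
filling in those gaps between them that are shorter than
$L_{j_i-1}/C$. Gaps of generation $j_i$ are not filled in. So a block
contains one or two intervals of level $j_i$, and in the second case
we call it {\it double}. By (B3),
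\begin{equation}
\label{nodouble}
\text{there are no double blocks of stage $i$ if $j_i$ is long.}
\end{equation}
Hence all blocks of stage $i$ have length between $L_{j_i}$ and
$(2+e^C)L_{j_i}$.

The thresholds decrease, so each block of stage $i+1$ lies in a block
of stage $i$. A block of stage $i$ has between $2$ and $2^{C+1}$
children, and their mutual distances are at least
$$
L_{j_{i+1}-1}/C\geq 4^{-C}L_{j_i}/C .
$$
Each gap is filled in at only finitely many stages. Thus Lemma
\ref{circles} applies to the tree $\T$ of blocks and the set $E$. The
edges of $\T$ from stage $i$ to stage $i+1$ have weight comparable to
$1+t_{j_{i+1}}$.

\vskip .2 cm

It remains to compare $\T$ with $\B(\omega)$. For a block $J$ of stage
$i$ write $\mu(J)=2^{-d(J)}$. Then $d(J)=j_i-1$ if $J$ is double, and
$d(J)=j_i$ otherwise. The children $I$ of $J$ satisfy
$$
\sum_I2^{-(d(I)-d(J))}=1,\qquad 1\leq d(I)-d(J)\leq C+1 .
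$$
So there is a finite full binary tree whose leaves have depths
$d(I)-d(J)$. This is Kraft's construction: intervals with the lengths
in the sum, laid end to end in decreasing order of length, form a
dyadic partition of $[0,1]$. Replace the edges from each $J$ to its
children by this finite tree. The result is the infinite binary tree,
with the block $J$ at depth $d(J)$. Give it the weights of
$\B(\omega)$.

Consider an edge of level $n$ in the finite tree of a block $J$ of
stage $i$. Then $d(J)<n\leq j_{i+1}$. If $n<j_{i+1}$, then either $n$
is not good, or $n=j_i$ and $J$ is double. By (\ref{nodouble}), $n$ is
not long in either case. So the edges that do not end at a leaf have
bounded total weight, and we contract them. The edge ending at a leaf
$I$ has weight $1+t_{j_{i+1}}$ unless $I$ is double. If $I$ is double,
then its weight and $1+t_{j_{i+1}}$ both lie in $[1,1+C]$. We have
obtained $\T$ with comparable weights, and Lemma \ref{moves} finishes
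the proof.
\end{proof}

\noindent {\it Proof of sufficiency in Theorems A and B.} A sequence
that is bounded below satisfies (B2) and (B3) for large $C$. Thus
Proposition \ref{model} applies to both $\omega$ and $\omega'$. By
(B1) and Lemma \ref{moves}(a), the two complements are
quasiconformally equivalent. By removability, so are $E$ and $E'$.
$\Box$

\section{Quasiconformal maps and shifts}

In this section both sequences are bounded below by $\delta>0$, and
$F$ is a quasiconformal map with $F(E)=E'$. Applying Lemmas
\ref{isolated}(a) and \ref{distortion} to $F$ and $F^{-1}$, we find
$K\geq 2$ with the following property.

\vskip .2 cm

\noindent $(*)$ {\it If $Q\subset E$ is a cylinder of level $n\geq 1$
and $t_n\geq K$, then $F(Q)$ is a cylinder, and its level $n'$
satisfies $t'_{n'}\geq t_n/K$. The same is true for $F^{-1}$.}

\vskip .2 cm

The {\it shift} of a cylinder $Q\subset E$ is the real number
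$$
s(Q)=\log_2\frac{\mu(Q)}{\mu'(F(Q))}.
$$
In the situation of $(*)$ it is the integer $n'-n$. Let $S_m$ be the
set of shifts of the cylinders of level $m$.

\begin{lemma}
\label{dense}
We have $\min S_m\leq 0\leq\max S_m$. There is an integer $D\geq 1$,
independent of $m$, such that every point of $[\min S_m,\max S_m]$ is
within distance $D$ of $S_m$.
\end{lemma}

\begin{proof}
Let $x\in E'$ and $L'_n\leq r<L'_{n-1}$. The closed disk $B(x,r)$
contains a cylinder of level $n$ and meets at most three cylinders of
level $n-1$. Since $L'_{n-1}\geq 2L'_n$ for all $n$, it follows that
\begin{equation}
\label{doubling}
\mu'(B(x,2r))\leq 12\,\mu'(B(x,r))\qquad\text{for all } r>0 .
\end{equation}

Let $Q$ be a child of a cylinder $P\subset E$, and let $x\in Q$. For
$y\in P$ and $z\in E\setminus Q$ we have $|x-y|\leq|x-z|/\delta$. Put
$r=\dist(F(x),E'\setminus F(Q))$. Then
$$
E'\cap B(F(x),r/2)\subset F(Q)\subset F(P)\subset
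B(F(x),\eta(1/\delta)r).
$$
By (\ref{doubling}), $\mu'(F(P))\leq 2^D\mu'(F(Q))$ for a fixed
integer $D\geq 1$. Hence $|s(Q)-s(P)|\leq D$.

The number $2^{-s(P)}$ is the average of $2^{-s(Q)}$ over the two
children $Q$ of $P$. So one child has shift at least $s(P)$, and one
has shift at most $s(P)$. Since $s(E)=0$, this proves the first
statement.

Let $u\in[\min S_m,\max S_m]$. There is a cylinder $Q$ of level $m$
such that $u$ lies between $0$ and $s(Q)$. Some cylinder $P\supset Q$
then satisfies $|s(P)-u|\leq D$. This inequality passes to one of the
children of $P$: take a child of shift at most $s(P)$ if $s(P)\geq u$,
and a child of shift at least $s(P)$ otherwise. Repeat this until
level $m$ is reached.
\end{proof}

\begin{lemma}
\label{constant}
Let $P\supset Q$ be cylinders of levels $1\leq n<m$. If $t_n$ and
$t_m$ are at least $K^{2(m-n)}$, then $s(P)=s(Q)$. The same is true
for $F^{-1}$.
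\end{lemma}

\begin{proof}
We use induction on $m-n$. By $(*)$, the cylinder $F(P)$ is divided
into $2^{m-n}$ cylinders $F(R)$, where $R$ runs over the cylinders of
level $m$ in $P$. If these all have the same level, then that level
exceeds the level of $F(P)$ by $m-n$, and $s(P)=s(Q)$.

Otherwise there are $R_1$ and $R_2$ whose images have levels
$j_1<j_2$. Let $A$ be the cylinder of level $j_1$ containing $F(R_2)$.
Then $F(R_2)\subsetneq A\subsetneq F(P)$ and
$t'_{j_1}\geq t_m/K\geq K$. By $(*)$, $F^{-1}(A)$ is a cylinder whose
level $i$ satisfies $n<i<m$ and
$$
t_i\geq t_m/K^2\geq K^{2(m-n-1)} .
$$
This cannot happen if $m-n=1$. If $m-n>1$, let $P_i$ be the cylinder
of level $i$ containing $Q$. The induction hypothesis gives
$s(P)=s(P_i)=s(Q)$.
\end{proof}

Put $\Lambda=K^{4D+2}$. If $t_m\geq\Lambda$, then $S_m\subset\Z$ by
$(*)$, and consecutive elements of $S_m$ differ by at most $2D$ by
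Lemma \ref{dense}.

\begin{lemma}
\label{period}
Suppose that $t_m\geq\Lambda$, and let $k,l\in S_m$ with
$0<|k-l|\leq 2D$. Then $n=m+k-l$ satisfies $n\geq 1$,
$t_n\geq t_m/K^2$ and $S_n=S_m$.
\end{lemma}

\begin{proof}
By $(*)$, both $t'_{m+k}$ and $t'_{m+l}$ are at least
$t_m/K\geq K^{4D}$. Choose a cylinder $Q$ of level $m$ with $s(Q)=l$,
so that $F(Q)$ has level $m+l$. Let $A\subset E'$ be a cylinder of
level $m+k$ that contains $F(Q)$ or is contained in it. By Lemma
\ref{constant} for $F^{-1}$, the cylinders $A$ and $F(Q)$ have the
same shift $-l$ under $F^{-1}$. So $F^{-1}(A)$ is a cylinder of level
$n\geq 1$, and $t_n\geq t_m/K^2\geq K^{4D}$ by $(*)$. By Lemma
\ref{constant} for $F$, nested cylinders of levels $n$ and $m$ have
equal shifts. Hence $S_n=S_m$.
\end{proof}

\begin{lemma}
\label{congruence}
Suppose that $S_m\subset k+p\Z$, where $k$ and $p\geq 1$ are integers.
Then $p$ divides $k$.
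\end{lemma}

\begin{proof}
We may assume $p\geq 2$. The images of the $2^m$ cylinders $Q$ of
level $m$ partition $E'$, so
$$
\sum_Q2^{-s(Q)}=2^m .
$$
Reduce this identity modulo $2^p-1$, where $2$ is invertible of order
$p$. Every term on the left becomes $2^{-k}$. Thus $2^{-k}\equiv 1$,
and $p$ divides $k$.
\end{proof}

\noindent {\it Proof of necessity in Theorem A.} There are finitely
many sets $V\subset\{1,\ldots,2D\}$. So there is an integer $N\geq 1$,
depending only on $D$, such that every integer in $[-D,D]$ that lies
in the group generated by such a set $V$ is a sum of at most $N$
elements of $V\cup(-V)$.

Suppose that $t_m\geq\Lambda K^{2N}$. By Lemma \ref{dense} there is
$k_0\in S_m$ with $|k_0|\leq D$. Let $V\subset\{1,\ldots,2D\}$ be the
set of differences of consecutive elements of $S_m$. If $V$ is empty,
then $k_0=0$ by Lemma \ref{dense}. Otherwise Lemma \ref{congruence}
shows that the greatest common divisor of $V$ divides $k_0$. In both
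cases
$$
-k_0=v_1+\cdots+v_r,\qquad v_i\in V\cup(-V),\quad 0\leq r\leq N .
$$
Apply Lemma \ref{period} successively with the differences
$v_1,\ldots,v_r$. This is allowed because the set of shifts never
changes, and each step divides the lower bound for $t$ by only $K^2$.
We arrive at the level $n=m-k_0$, with $t_n\geq t_m/K^{2N}\geq K$ and
$k_0\in S_n$. So some cylinder of level $n$ is mapped onto a cylinder
of level $n+k_0=m$, and $(*)$ gives
$$
t'_m\geq t_m/K^{2N+1}.
$$
If instead $t_m<\Lambda K^{2N}$, then $t_m/t'_m$ is bounded because
$t'_m>\log 2$. Thus $\sup_mt_m/t'_m<\infty$. Exchanging $F$ and
$F^{-1}$ gives the other inequality. $\Box$

\vskip .2 cm

\noindent {\it Proof of Theorem C.} If $F$ does not carry $\mu$ to
$\mu'$, then some cylinder has nonzero shift. By the averaging
property in the proof of Lemma \ref{dense}, it contains cylinders of
nonzero shift at every later level. So $S_m$ has at least two elements
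for all large $m$. For such $m$, either $t_m<\Lambda$, or Lemma
\ref{period} gives $n$ with $0<|n-m|\leq 2D$ and $t_m/t_n\leq K^2$.
This contradicts the hypothesis for $B=2D$. $\Box$

\section{Small gaps and the moduli space}

In this section $q_n\geq\delta>0$ for all $n$, the sequence $\omega'$
is arbitrary, and $F$ is a quasiconformal map with $F(E)=E'$.

\begin{lemma}
\label{runs}
The sequence $\omega'$ satisfies {\rm (B2)} for all large $C$.
\end{lemma}

\begin{proof}
Suppose that $q'_{n+1},\ldots,q'_{n+C}$ are all less than $1/C$. Fix
an interval of level $n$ for $\omega'$. List in increasing order the
endpoints of its subintervals of level $n+C$. This is a chain in $E'$
of diameter $L'_n$ whose steps are at most $L'_n/C$.

Let $P\subset E$ be the smallest cylinder containing the preimage of
the chain. Two consecutive points $x,y$ of the preimage lie in
different children of $P$. So $|x-z|\leq|x-y|/\delta$ for all
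$z\in P$. Choose $z$ in the preimage with $|F(x)-F(z)|\geq L'_n/2$.
Then $L'_n/2\leq\eta(1/\delta)L'_n/C$, which bounds $C$.
\end{proof}

\begin{proposition}
\label{nopairs}
Let $K\geq 1$ be as in Lemma \ref{distortion}. Every pair in $E'$
satisfies $\Delta<9K^4$.
\end{proposition}

\begin{proof}
Suppose that $A_0\subset E'$ is a pair of level $j$ with
$T=\Delta(A_0)\geq 9K^4$. By Lemma \ref{distortion}, $Q=F^{-1}(A_0)$
is a cylinder whose level $m$ satisfies $t_m\geq T/K$. Moreover, every
cylinder $R$ of level $m$ has $\Delta(F(R))\geq T/K^2$. By Lemma
\ref{isolated}(a), $F(R)$ is a cylinder or a pair, and its level
$j(R)$ satisfies $t'_{j(R)}\geq T/K^2\geq 9$.

Let $n$ be the largest index with $1\leq n<m$ and $t_n\geq T/(3K^3)$,
and let $n=0$ if there is none. Let $P$ be the cylinder of level $n$
containing $Q$. If $n\geq 1$, then $t_n\geq K$, so $F(P)$ is isolated
and we call its level $i$. If $n=0$, then $F(P)=E'$ and we put $i=0$.
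By Lemma \ref{distortion}(b) and the choice of $n$, there is no set
$A$ such that
\begin{equation}
\label{between}
F(R)\subsetneq A\subsetneq F(P)\qquad\text{and}\qquad
\Delta(A)\geq T/(3K^2)
\end{equation}
for some cylinder $R$ of level $m$.

\vskip .2 cm

We claim that $j(R)=j$ for all cylinders $R\subset P$ of level $m$.
Otherwise there are two of them with $i\leq j(R_1)<j(R_2)$. If
$j(R_1)>i$, then Lemma \ref{isolated}(c) gives an isolated set $A$ of
level $j(R_1)$ that meets $F(R_2)$ and has $\Delta(A)\geq T/(3K^2)$.
By Lemma \ref{isolated}(b), it satisfies (\ref{between}) with $R=R_2$.
If $j(R_1)=i$, then $F(P)$ is a pair and $F(R_1)$ is one of its
halves. The other half has the same value of $\Delta$, and it
satisfies (\ref{between}) with $R=R_2$. This proves the claim.

\vskip .2 cm

Since $F(P)$ properly contains the pair $A_0$, we have $i<j$. So
$F(P)$ consists of $2^a$ consecutive cylinders of level $j$ for some
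$a\geq 1$, and the first two of them are siblings. By the claim, the
sets $F(R)$ divide $F(P)$ into cylinders and pairs of level $j$. At
least one part is a pair, namely $A_0$. At least one part is a
cylinder, namely the first. Hence the number of parts lies strictly
between $2^{a-1}$ and $2^a$. But this number is $2^{m-n}$, a
contradiction.
\end{proof}

\noindent {\it Proof of necessity in Theorem B.} By removability we
may assume that there is a map $F$ as above. Lemma \ref{runs} gives
(B2).

Put $T_0=9K^4$, and let $n<j$ with $t'_j\geq T_0+\log 8$. Then
$g'_j\geq L'_{j-1}/2$ and $2L'_j\leq e^{-T_0}L'_{j-1}/4$. Apply
Proposition \ref{nopairs} and (\ref{pair}) to a pair of level $j$
whose middle gap has generation $n$. We obtain
$$
g'_n\geq e^{-T_0}g'_j-2L'_j\geq\tfrac14e^{-T_0}L'_{j-1}.
$$
This is (B3) for all large $C$.

Finally, let $\omega''$ be the sequence $q''_n=\max\{q'_n,1/2\}$. It
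is bounded below, and $t'_n\leq t''_n\leq 2t'_n$. By the sufficiency
proved in Section 3, $E(\omega'')$ is quasiconformally equivalent to
$E(\omega')$, and hence to $E(\omega)$. Theorem A applied to $\omega$
and $\omega''$ gives (B1). $\Box$

\end{document}
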